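\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bcA}{\boldsymbol{\mathcal{A}}}
\newcommand{\dth}{\partial_{\bar\theta}}
\newcommand{\hs}{\hat s}

\begin{document}

\begin{center}
{\Large\bf Superfield approach to 2D non-Abelian gauge theory\\[4pt]
with a single topological supercharge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract}:
The Lagrangian density and energy-momentum tensor of two-dimensional (2D)
non-Abelian gauge theory are known to be sums of a BRST variation and a
co-BRST variation, up to total derivatives. We show that one supercharge is
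enough. The anti-BRST and co-BRST symmetries are the two ends of a family
$s_\lambda$, which follows from one horizontality condition on a Lax
connection with spectral parameter $\lambda$. In the covariant gauge with
parameter $\xi$, the member with $\lambda^2=1/\xi$ is nilpotent off-shell
without auxiliary fields, and the Lagrangian density is the Grassmannian
derivative of a single chiral superfield. For $\xi\neq1$ the same holds for
the energy-momentum tensor, pointwise and on any curved oriented spacetime.
We prove that the Feynman gauge $\xi=1$ is a true exception for the latter
statement. For $\xi\neq0,1$ we also compute the full local cohomology of the
new supercharge and construct non-trivial topological invariants. All the
results are identities of the classical theory with ghosts.

\vskip 1cm

\section{Introduction}

A topological field theory (TFT) is usually recognized through a nilpotent
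odd symmetry \cite{BBRT}. In a theory of Witten type \cite{W88} the whole
Lagrangian density is a variation under this symmetry. In a theory of
Schwarz type \cite{Sch} only the gauge-fixing and ghost terms are, and the
remainder does not involve the metric. In both cases {\it one} charge makes
the energy-momentum tensor exact, and the cohomology of that charge supplies
the topological observables.

Gauge theories in two dimensions have long been studied from this point of
view \cite{Soda,W91}. Malik found that the 2D non-Abelian theory without
matter has a local co-BRST symmetry besides the Becchi-Rouet-Stora-Tyutin
(BRST) symmetry \cite{M99}. He showed that its Lagrangian density and
energy-momentum tensor are sums of a BRST and a co-BRST variation, and
proposed that it is a new kind of TFT \cite{M01}. In Ref.~\cite{M02}, our
starting point, he wrote each of these quantities as a sum of two
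Grassmannian derivatives. The two terms are evaluated on {\it different}
expansions of the chiral superfields. One expansion comes from the
horizontality condition \cite{BT} and the other from a separately postulated
dual horizontality condition. The two symmetries are nilpotent only
on-shell, spacetime is flat, and total derivatives are discarded. For the
last reason, Ref.~\cite{M02} expects the result to fail when space is a
circle.

Later work treats the (anti-)BRST and (anti-)co-BRST symmetries off-shell,
using auxiliary fields and Curci-Ferrari type restrictions \cite{SKKM,SM}.
The topological statement there still involves two charges. Statements with
one charge are known for 2D $BF$ theory, which has no Yang-Mills kinetic
term. Kato, Kawamoto and Uchida wrote its Landau gauge action as an exact
term of a twisted $N=2$ supersymmetry, which contains a pseudoscalar
supercharge, after adding two odd auxiliary fields \cite{KKU}. Losev, Mnev
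and Youmans showed that it is a topological conformal field theory
\cite{LMY}. Witten related 2D Yang-Mills theory to a cohomological theory
with a larger set of fields \cite{W92}.

In the present paper we keep the Yang-Mills term and the Faddeev-Popov field
content, and obtain a single topological supercharge. The idea is to combine
the co-BRST symmetry with the {\it anti}-BRST symmetry \cite{CFO}, which has
the same ghost number. The combination turns out to be an ordinary gauge
transformation of the Lax connection familiar from the principal chiral
model \cite{ZM}. These ingredients are known. To our knowledge, their
combination and the following consequences for the non-Abelian theory are
new.

\begin{itemize}
\item[(i)] In every covariant gauge $\xi\neq0$, including the Feynman gauge
of Ref.~\cite{M02}, the Lagrangian density is exact under one symmetry. This
symmetry is nilpotent off-shell and needs no auxiliary field
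(Eq.~(\ref{Lexact})).
\item[(ii)] For $\xi\neq0,1$ the energy-momentum tensor is exact under the
same symmetry, off-shell, on any curved oriented spacetime and with no total
derivative left over (Eq.~(\ref{Texact})).
\item[(iii)] We determine all the combinations of anti-BRST and co-BRST
symmetries, in all covariant gauges, that make the energy-momentum tensor
exact (Eq.~(\ref{crit})).
\item[(iv)] For $\xi\neq0,1$, {\it every} invariant local polynomial of
ghost number zero is exact up to a field-independent term. There are
non-local topological invariants that are not exact (section 5).
\end{itemize}

These results are useful on three counts. First, they remove the need for
two unrelated superfield expansions. Second, they derive the dual
horizontality condition as a limit of the ordinary one. Third, they explain
how an exact energy-momentum tensor can coexist with the known area
dependence of 2D Yang-Mills theory \cite{W91}.

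In section 2 we construct the family of symmetries in the Lagrangian
formulation. Section 3 derives it from a horizontality condition. Section 4
proves (i)--(iii) and section 5 proves (iv). Section 6 contains our
conclusions and the questions that remain open.

\section{Anti-BRST and co-BRST symmetries: Lagrangian formulation}

We work on an oriented 2D spacetime with an arbitrary metric $g_{\mu\nu}$ of
signature $(+,-)$, and with a trivial bundle for a compact gauge
group.\footnote{As in Ref.~\cite{M02}, $X\cdot Y=X^aY^a$ and
$(X\times Y)^a=f^{abc}X^bY^c$ with totally antisymmetric $f^{abc}$. The
cross product of two odd fields is symmetric. We write
$D_\mu=\nabla_\mu+A_\mu\times$, with $\nabla_\mu$ the Levi-Civita
derivative. The volume tensor has $\varepsilon_{01}=+1$ in an oriented
orthonormal frame $(e_0,e_1)$. All odd transformations are left derivations
that commute with $\partial_\mu$. The ghost numbers of $C$ and $\bar C$ are
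$+1$ and $-1$.}
The dual of a vector, $\tilde v_\mu=-\varepsilon_{\mu\nu}v^\nu$, obeys
\begin{equation}\label{rules}
\tilde{\tilde v}_\mu=v_\mu,\qquad
u^\mu\tilde v_\mu=-\tilde u^\mu v_\mu,\qquad
\nabla^\mu\tilde\partial_\mu\phi=0
\end{equation}
for any scalar $\phi$. In the null frame $e_\pm=e_0\pm e_1$ one has
$\tilde v_\pm=\pm v_\pm$, $g_{\pm\pm}=0$ and $g_{+-}=2$. The electric field,
the gauge-fixing function and the ghost equation of motion involve
\begin{equation}\label{EGK}
E=\nabla^\mu\tilde A_\mu+\tfrac12A^\mu\times\tilde A_\mu,\qquad
G=\nabla^\mu A_\mu,\qquad K=D^\mu\partial_\mu\bar C .
\end{equation}
We shall use $\delta E=D^\mu\delta\tilde A_\mu$ and
$D^\mu\tilde D_\mu X=E\times X$ for a scalar $X$. The Lagrangian density in
the covariant gauge $\xi\neq0$ is
\begin{equation}\label{L}
\cL=\tfrac12E\cdot E-\frac1{2\xi}\,G\cdot G-i\,C\cdot K .
\end{equation}
The ghost term is the usual one after an integration by parts, since
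$-i\partial_\mu\bar C\cdot D^\mu C=-iC\cdot K
-i\nabla^\mu(\partial_\mu\bar C\cdot C)$. For $\xi=1$ and flat spacetime,
(\ref{L}) is the theory of Ref.~\cite{M02}. To include the Landau gauge
$\xi=0$ we also use the first-order form
\begin{equation}\label{L1}
\cL^{(1)}=\cB\cdot E+B\cdot G+V-i\,C\cdot K,\qquad
V=\tfrac12(\xi\,B\cdot B-\cB\cdot\cB).
\end{equation}
For $\xi\neq0$ it reduces to (\ref{L}) on the auxiliary field equations
\begin{equation}\label{aux}
\cB=E,\qquad B=-G/\xi .
\end{equation}

For two real constants $p$ and $q$, consider the transformation
\begin{equation}\label{s}
\begin{aligned}
sA_\mu&=p\,D_\mu\bar C+q\,\tilde\partial_\mu\bar C,&
s\bar C&=-\tfrac p2\,\bar C\times\bar C,\\
sC&=-p\,\bar C\times C-i(pB+q\cB),\qquad&
sB&=p\,B\times\bar C,\qquad s\cB=p\,\cB\times\bar C .
\end{aligned}
\end{equation}
The case $(p,q)=(1,0)$ is the anti-BRST transformation \cite{CFO}, and
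$(0,1)$ is the co-BRST transformation $s_d$ \cite{M99}. We claim that
{\it $s^2=0$ and $s\cL^{(1)}=0$ identically, for all $p$, $q$ and $\xi$}.

To check this, define $\hs X=sX+p\,\bar C\times X$ for any Lie algebra
valued expression $X$. It has the properties
\begin{equation}\label{hat}
\begin{gathered}
s(X\cdot Y)=\hs X\cdot Y+(-1)^{|X|}X\cdot\hs Y,\qquad \hs^2X=s^2X,\\
\hs(D_\mu X)=D_\mu(\hs X)+q\,\tilde\partial_\mu\bar C\times X .
\end{gathered}
\end{equation}
The first follows from the antisymmetry of $f^{abc}$. The second follows
from the form of $s\bar C$ and the Jacobi identity
$\bar C\times(\bar C\times X)=\frac12(\bar C\times\bar C)\times X$. The
third follows from $sA_\mu-pD_\mu\bar C=q\tilde\partial_\mu\bar C$.
Equation (\ref{s}) gives
\begin{equation}\label{hatfields}
\hs A_\mu=p\,\partial_\mu\bar C+q\,\tilde\partial_\mu\bar C,\quad
\hs\,\partial_\mu\bar C=0,\quad
\hs C=-i(pB+q\cB),\quad \hs B=\hs\cB=0 .
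\end{equation}
Hence $s^2$ vanishes on $A_\mu$, $C$, $B$ and $\cB$. It vanishes on $\bar C$
by the Jacobi identity. Next, (\ref{rules}) and (\ref{EGK}) give
$sE=pE\times\bar C+qK$ and $sG=p(K+G\times\bar C)$. Also
$\hs K=q\,\tilde\partial^\mu\bar C\times\partial_\mu\bar C$, which is zero
because the cross product of odd fields is symmetric. Thus
\begin{equation}\label{hatEGK}
\hs E=qK,\qquad \hs G=pK,\qquad \hs K=0 .
\end{equation}
It follows that
$s\cL^{(1)}=q\,\cB\cdot K+p\,B\cdot K-(pB+q\cB)\cdot K=0$, as claimed.

Now set $(p,q)=(1,\lambda)$ and eliminate the auxiliary fields by
(\ref{aux}). This defines
\begin{equation}\label{slam}
\begin{gathered}
s_\lambda A_\mu=D_\mu\bar C+\lambda\,\tilde\partial_\mu\bar C,\qquad
s_\lambda\bar C=-\tfrac12\bar C\times\bar C,\\
s_\lambda C=-\bar C\times C-i\,(\lambda E-G/\xi).
\end{gathered}
\end{equation}
Equations (\ref{hat}) and (\ref{hatEGK}) still hold. They give
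$s_\lambda\cL=0$, $s_\lambda^2A_\mu=s_\lambda^2\bar C=0$ and
\begin{equation}\label{square}
s_\lambda^2\,C=-i\,(\lambda^2-1/\xi)\,K .
\end{equation}
Every $s_\lambda$ is therefore nilpotent on-shell. This includes the
anti-BRST symmetry $s_0$, which Ref.~\cite{M02} took to be absent for this
Lagrangian density. {\it Precisely when $\lambda^2=1/\xi$, the symmetry
$s_\lambda$ is nilpotent off-shell.}

We define the energy-momentum tensor by
$\delta S=\frac12\int\sqrt{|g|}\;T_{\mu\nu}\,\delta g^{\mu\nu}$, with the
fields held fixed. The term $\sqrt{|g|}\,\cB\cdot E$ does not contain the
metric. Integrating the terms $B\cdot G$ and $C\cdot K$ by parts, we find
\begin{equation}\label{T}
T_{\mu\nu}=\langle M_{\mu\nu}\rangle-g_{\mu\nu}V,\qquad
M_{\mu\nu}=-\partial_\mu B\cdot A_\nu-i\,\partial_\mu\bar C\cdot D_\nu C,
\end{equation}
where $\langle M_{\mu\nu}\rangle=M_{\mu\nu}+M_{\nu\mu}
-g_{\mu\nu}M^\rho{}_\rho$ is symmetric and traceless. In the null frame,
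$T_{\pm\pm}=2M_{\pm\pm}$ and $T_{+-}=-2V$. Varying the gauge field gives
$\delta S=\int\sqrt{|g|}\;Y^\mu\cdot\delta A_\mu$ with
\begin{equation}\label{Y}
Y_\mu=\tilde D_\mu\cB-\partial_\mu B+i\,\partial_\mu\bar C\times C .
\end{equation}
The action is stationary in $B$ and $\cB$ at (\ref{aux}), so (\ref{T}) and
(\ref{Y}) also apply to (\ref{L}) after that substitution.

The identity that controls the energy-momentum tensor is
\begin{equation}\label{key}
(p\pm q)\,T_{\pm\pm}=-2\,s\,(iA_\pm\cdot\partial_\pm C)
\pm2q\,A_\pm\cdot Y_\pm .
\end{equation}
To prove it, use
$\hs\,\partial_\mu C=\partial_\mu(\hs C)-p\,\partial_\mu\bar C\times C$ and
$A_\pm\cdot(A_\pm\times\cB)=0$. Suppressing the common index $\pm$ on $A$,
$\partial$, $M$ and $Y$, one obtains
\begin{align*}
s(iA\cdot\partial C)&=i(p\pm q)\,\partial\bar C\cdot\partial C
+A\cdot\partial(pB+q\cB)-ip\,A\cdot(\partial\bar C\times C),\\
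M&=-i\,\partial\bar C\cdot\partial C-A\cdot\partial B
+i\,A\cdot(\partial\bar C\times C),\\
A\cdot Y&=\pm A\cdot\partial\cB-A\cdot\partial B
+i\,A\cdot(\partial\bar C\times C).
\end{align*}
The first line equals $-(p\pm q)$ times the second plus $\pm q$ times the
third, which is (\ref{key}). The variations of $B$ and $\cB$ were not used,
so (\ref{key}) holds for (\ref{slam}) as well.

\section{Off-shell nilpotent symmetry: superfield formulation}

The geometrical meaning of $s_\lambda$ appears in terms of the field
\begin{equation}\label{Lax}
\cA_\mu=\frac{A_\mu-\lambda\tilde A_\mu}{1-\lambda^2},\qquad
\cA_\pm=\frac{A_\pm}{1\pm\lambda},\qquad
A_\mu=\cA_\mu+\lambda\tilde\cA_\mu\qquad(\lambda^2\neq1).
\end{equation}
This has the form of the Lax connection of the principal chiral model
\cite{ZM}, although here $A_\mu$ obeys no equation. Its curvature is
\begin{equation}\label{F}
\cF=\nabla^\mu\tilde\cA_\mu+\tfrac12\cA^\mu\times\tilde\cA_\mu
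=\frac{E-\lambda G}{1-\lambda^2},
\end{equation}
since $\tilde\cA_\mu=(\tilde A_\mu-\lambda A_\mu)/(1-\lambda^2)$ and
$\cA_-\times\cA_+=A_-\times A_+/(1-\lambda^2)$.

We extend the fields to chiral superfields that depend on one Grassmannian
variable $\bar\theta$,
\begin{equation}\label{super}
\bA_\mu=A_\mu+\bar\theta R_\mu,\qquad
\bar\Phi=\bar C+\bar\theta\bar P,\qquad
\Phi=C+\bar\theta P .
\end{equation}
The symbols $\bcA_\mu$, $\bE$ and $\bG$ denote $\cA_\mu$, $E$ and $G$
evaluated on $\bA_\mu$. We impose the ordinary horizontality condition
\cite{BT} on the super one-form
$dx^\mu\bcA_\mu+d\bar\theta\,\bar\Phi$. That is, its curvature must have no
component along $d\bar\theta$:
\begin{equation}\label{hor0}
\dth\bcA_\mu=\partial_\mu\bar\Phi+\bcA_\mu\times\bar\Phi,\qquad
\dth\bar\Phi+\tfrac12\bar\Phi\times\bar\Phi=0 .
\end{equation}
Adding $\lambda$ times its dual to the first equation gives the equivalent
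form
\begin{equation}\label{hor}
\dth\bA_\mu=\partial_\mu\bar\Phi+\bA_\mu\times\bar\Phi
+\lambda\,\tilde\partial_\mu\bar\Phi,\qquad
\dth\bar\Phi+\tfrac12\bar\Phi\times\bar\Phi=0 .
\end{equation}
This form makes sense at $\lambda=\pm1$ too, and we adopt it there. The
superfield $\Phi$ is not part of the connection. We constrain its covariant
Grassmannian derivative by
\begin{equation}\label{con}
\dth\Phi+\bar\Phi\times\Phi=-i\,(\lambda\bE-\bG/\xi).
\end{equation}
For $\lambda^2=1/\xi\neq1$ the right hand side is $-i\lambda(1-\lambda^2)$
times the super curvature (\ref{F}).

The terms of (\ref{hor}) and (\ref{con}) without $\bar\theta$ give
\begin{equation}\label{sol}
R_\mu=s_\lambda A_\mu,\qquad \bar P=s_\lambda\bar C,\qquad P=s_\lambda C .
\end{equation}
Since $\bar\theta s_\lambda$ is an even derivation, any local polynomial $X$
evaluated on these superfields equals $X+\bar\theta\,s_\lambda X$. Hence
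$\dth$ represents $s_\lambda$. The terms of (\ref{hor}) and (\ref{con})
proportional to $\bar\theta$ then state that $s_\lambda^2$ vanishes on
$A_\mu$, $\bar C$ and $C$. By (\ref{square}), {\it the superfield conditions
have a solution for arbitrary $A_\mu$, $C$, $\bar C$ if and only if
$\lambda^2=1/\xi$, and the solution is then (\ref{sol})}.

The dual horizontality condition is contained in this scheme. Rescale
$\bar\theta\to\bar\theta/\lambda$ and let $\lambda\to\infty$. Then
(\ref{hor}) and (\ref{con}) become
\begin{equation}
\dth\bA_\mu=-\varepsilon_{\mu\nu}\partial^\nu\bar\Phi,\qquad
\dth\bar\Phi=0,\qquad \dth\Phi=-i\bE .
\end{equation}
The first two are the conditions obtained from Eq.~(4.6) of Ref.~\cite{M02}
by means of a Hodge operation on the supermanifold. No such operation is
needed here. The third gives the co-BRST variation of $C$.

\section{Topological aspects: superfield formalism}

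Let $\xi>0$ and $\lambda^2=1/\xi$.\footnote{The identities below are
algebraic, so they also hold for $\xi<0$ with imaginary $\lambda$. They hold
on Riemannian surfaces as well if $\varepsilon_{\mu\nu}$ is multiplied by
$i$, which restores (\ref{rules}). In these cases $\cA_\mu$ is a complex
connection.}
Our first main result is that {\it the Lagrangian density is the
Grassmannian derivative of one chiral superfield}:
\begin{equation}\label{Lexact}
\boxed{\;\cL=\frac{\partial}{\partial\bar\theta}
\Bigl[\frac{i}{2\lambda}\,\Phi\cdot(\bE+\lambda\bG)\Bigr]=s_\lambda\Psi,
\qquad \Psi=\frac{i}{2\lambda}\,C\cdot(E+\lambda G).\;}
\end{equation}
Indeed, $\hs C=-i\lambda(E-\lambda G)$, and (\ref{hatEGK}) gives
$\hs(E+\lambda G)=2\lambda K$. By (\ref{hat}),
\begin{equation}
s_\lambda\Psi=\tfrac12(E-\lambda G)\cdot(E+\lambda G)-i\,C\cdot K=\cL .
\end{equation}
No equation of motion has been used. For $\xi=1$, (\ref{Lexact}) replaces
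the two-term formula (5.1) of Ref.~\cite{M02} by a single term.

Now let $\xi\neq1$ as well. We take as independent fields $\cA_\mu$,
$\bar C$ and the density $c=\sqrt{|g|}\,C$. In these variables
\begin{equation}\label{free}
\begin{gathered}
s_\lambda\cA_\mu=\partial_\mu\bar C+\cA_\mu\times\bar C,\qquad
s_\lambda\bar C=-\tfrac12\bar C\times\bar C,\\
s_\lambda c=-\bar C\times c
+\gamma\,(\partial_0\cA_1-\partial_1\cA_0+\cA_0\times\cA_1),
\end{gathered}
\end{equation}
where $\gamma=-i\lambda(1-\lambda^2)\neq0$ and the indices in the last line
refer to coordinates. Thus {\it $s_\lambda$ does not involve the metric}.

Let $\Theta_{\mu\nu}$ be the energy-momentum tensor computed with these
variables held fixed. Under a variation of the metric we have
$\delta C=\frac12g_{\mu\nu}\delta g^{\mu\nu}C$ and
$\delta A_\mu=-\lambda\varepsilon_{\mu\nu}h^{\nu\rho}\cA_\rho$. Here
$h^{\nu\rho}$ is the traceless part of $\delta g^{\nu\rho}$; the trace drops
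out because the dual of a vector is conformally invariant. These variations
add $Y^\mu\cdot\delta A_\mu-i\,\delta C\cdot K$ to $\delta\cL$, so that
\begin{equation}\label{Theta}
\Theta_{\mu\nu}=T_{\mu\nu}-\lambda\,\langle\cA_\mu\cdot\tilde Y_\nu\rangle
-i\,g_{\mu\nu}\,C\cdot K .
\end{equation}
In particular $\Theta_{\mu\nu}=T_{\mu\nu}$ on-shell. Our second main result
is the off-shell identity
\begin{equation}\label{Texact}
\boxed{\;\Theta_{\mu\nu}=\frac{\partial}{\partial\bar\theta}
\Bigl[-i\,\langle\bcA_\mu\cdot\partial_\nu\Phi\rangle
+\frac{i}{2\lambda}\,g_{\mu\nu}\,\Phi\cdot(\bE+\lambda\bG)\Bigr].\;}
\end{equation}
For the $\pm\pm$ components, divide (\ref{key}) by $1\pm\lambda$. This gives
\begin{equation}
\Theta_{\pm\pm}=T_{\pm\pm}\mp2\lambda\,\cA_\pm\cdot Y_\pm
=s_\lambda(-2i\,\cA_\pm\cdot\partial_\pm C).
\end{equation}
For the remaining component, (\ref{aux}) gives $-V=\cL+iC\cdot K$. Hence
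$\Theta_{+-}=g_{+-}\cL=g_{+-}s_\lambda\Psi$, which proves (\ref{Texact}).

In contrast with Eq.~(5.5) of Ref.~\cite{M02}, (\ref{Texact}) uses one
superfield expansion and contains no total derivative. It holds at each
point of a curved spacetime, and so it remains true when space is a circle.

We next show that the conditions on $\lambda$ and $\xi$ cannot be relaxed.
We return to (\ref{L1}) and (\ref{s}), so that $\xi=0$ and the pure co-BRST
symmetry are included. {\it For $(p,q)\neq(0,0)$, the tensor $T_{\mu\nu}$ is
$s$-exact modulo the equations of motion, on every spacetime, if and only
if}
\begin{equation}\label{crit}
p^2=\xi q^2\qquad\text{and}\qquad p^2\neq q^2 .
\end{equation}
{\it If (\ref{crit}) fails, even the total energy on a flat cylinder is not
exact.}

Suppose that (\ref{crit}) holds. Then $q\neq0$ and $p\pm q\neq0$. The
traceless part of $T_{\mu\nu}$ is exact on-shell by (\ref{key}). The trace
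is exact because
\begin{equation}
V=\frac{1}{2q^2}(pB+q\cB)\cdot(pB-q\cB)
=s\Bigl[\frac{i}{2q^2}\,C\cdot(pB-q\cB)\Bigr].
\end{equation}
In particular, the co-BRST symmetry alone suffices in the Landau gauge.

For the converse, note that the $s$-variation of every field vanishes on a
configuration with
\begin{equation}\label{fixed}
C=\bar C=0,\qquad pB+q\cB=0 .
\end{equation}
Every $s$-exact quantity vanishes there too. It is therefore enough to find
a solution of the equations of motion that obeys (\ref{fixed}) and has
non-zero energy. Take the flat cylinder with coordinates $(t,x)$ and $x$
periodic. Let the ghosts vanish and let all other fields point along a fixed
unit vector of the Lie algebra. The equations of motion reduce to
\begin{equation}\label{abel}
\cB=E,\qquad G=-\xi B,\qquad \tilde\partial_\mu\cB=\partial_\mu B .
\end{equation}
There are two cases.

(a) Let $p^2\neq\xi q^2$. Take $A_0=\xi q\,t$, $A_1=p\,t$, $\cB=p$ and
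$B=-q$. This solves (\ref{fixed}) and (\ref{abel}), and
$T_{00}=-V=\frac12(p^2-\xi q^2)\neq0$.

(b) Let $p^2=\xi q^2$ and $p^2=q^2$, so that $\xi=1$. After a reflection of
$x$, if necessary, we may assume $p=q$. For a non-constant periodic function
$\varphi$, take
\begin{equation}
A_+=\varphi(t-x),\qquad A_-=\varphi''(t-x),\qquad \cB=-B=\varphi'(t-x).
\end{equation}
Then $G-E=\partial_+A_-=0$ and $G+E=\partial_-A_+=2\varphi'$, so
(\ref{fixed}) and (\ref{abel}) hold. From (\ref{T}), $T_{++}=T_{+-}=0$ and
$T_{--}=4(\varphi'')^2$. The energy is $\oint dx\,(\varphi'')^2>0$. This
completes the proof of (\ref{crit}).

The Feynman gauge is thus the only gauge with $\xi\geq0$ in which no member
of the family makes $T_{\mu\nu}$ exact. In that gauge there are two
off-shell nilpotent symmetries $s_{\pm1}$, and each makes $\cL$ and the
on-shell $T_{+-}$ exact. By (\ref{key}) they share the other components
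between them:
\begin{equation}
T_{\pm\pm}=-s_{\pm1}(iA_\pm\cdot\partial_\pm C)\pm A_\pm\cdot Y_\pm
\qquad(\xi=1).
\end{equation}

\section{Topological invariants: local and non-local observables}

In this section $\lambda^2=1/\xi\neq1$, except in the last paragraph. The
zero-form invariants of Ref.~\cite{M02} are themselves Grassmannian
derivatives, by Eq.~(5.3) of that paper, and so they are cohomologically
trivial. For $s_\lambda$ we can find all the local classes.

Consider polynomials in $A_\mu$, $C$, $\bar C$ and their derivatives on a
coordinate patch, with smooth functions as coefficients. {\it Every such
polynomial $X$ with $s_\lambda X=0$ has the form}
\begin{equation}\label{coh}
X=I(\bar C)+s_\lambda Z,
\end{equation}
{\it where $Z$ is again a local polynomial and $I$ is a uniquely determined
polynomial in the undifferentiated $\bar C$ that is invariant under the Lie
algebra.} At ghost number zero $I$ does not depend on the fields. So the
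exactness of $\cL$ and $\Theta_{\mu\nu}$ extends to every invariant local
polynomial of ghost number zero that vanishes with the fields.

The proof uses the standard method of contractible pairs \cite{BBH}, applied
to (\ref{free}). Let $u$ run over the variables
\begin{equation}
\partial_{(\mu_1}\cdots\partial_{\mu_k}\cA_{\mu)},\qquad
\partial_{\mu_1}\cdots\partial_{\mu_k}c\qquad(k\geq0),
\end{equation}
and put $v=s_\lambda u$. The parts of the $v$'s that are linear in the
fields are
\begin{equation}
\partial_{\mu_1}\cdots\partial_{\mu_k}\partial_\mu\bar C,\qquad
\gamma\,\partial_{\mu_1}\cdots\partial_{\mu_k}
(\partial_0\cA_1-\partial_1\cA_0).
\end{equation}
In two dimensions the $2(k+1)$ derivatives of order $k$ of $\cA_\mu$ split
into $k+2$ symmetrized derivatives and $k$ derivatives of the curl. Since
$\gamma\neq0$, the linear parts of $(u,v,\bar C)$ form a basis for the
fields and all their derivatives.

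Give weight $0$ to $\bar C$, weight $1$ to $\partial_\mu$ and $\cA_\mu$, and
weight $2$ to $c$. Then $s_\lambda$ preserves the weight. Each non-linear
term of $v=s_\lambda u$ is either $-\bar C\times u$ or a product of two
variables of smaller weight. By induction on the weight, the change of
variables to $(u,v,\bar C)$ has a polynomial inverse. In the new variables
\begin{equation}
s_\lambda=\sum v\,\frac{\partial}{\partial u}
-\tfrac12(\bar C\times\bar C)\cdot\frac{\partial}{\partial\bar C}.
\end{equation}
With $h=\sum u\,\partial/\partial v$, the operator $N=\{s_\lambda,h\}$
counts the degree in $u$ and $v$, and it commutes with $s_\lambda$. A closed
component $X_n$ of degree $n>0$ therefore equals $s_\lambda(hX_n)/n$. In
degree zero $s_\lambda$ is the Chevalley-Eilenberg differential. For a
compact Lie algebra each of its cohomology classes contains exactly one
invariant element \cite{CE}. This proves (\ref{coh}).

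For a non-Abelian group, the cubic class starts the familiar descent chain
\cite{BBH}, now built from the Lax connection:
\begin{equation}
O=\tfrac16\,\bar C\cdot(\bar C\times\bar C),\qquad
O_\mu=\bar C\cdot\partial_\mu\bar C,\qquad
O_{\mu\nu}=\cA_\mu\cdot\partial_\nu\bar C-\cA_\nu\cdot\partial_\mu\bar C .
\end{equation}
From $\hs\bar C=\frac12\bar C\times\bar C$,
$\hs\cA_\mu=\partial_\mu\bar C$ and $\hs\,\partial_\mu\bar C=0$ one finds
$s_\lambda O=0$, $s_\lambda O_\mu=\partial_\mu O$ and
$s_\lambda O_{\mu\nu}=\partial_\mu O_\nu-\partial_\nu O_\mu$. By
(\ref{coh}), $O$ is not exact.

At ghost number zero there are non-local invariants. For a closed curve
$\Gamma$ and any representation, let
\begin{equation}
W_\Gamma=\mathrm{tr}\,\mathrm{P}\exp\oint_\Gamma\cA_\mu\,dx^\mu .
\end{equation}
By (\ref{free}), $s_\lambda$ acts on $\cA_\mu$ as a gauge transformation, so
$s_\lambda W_\Gamma=0$. Let $U_\tau$ be the holonomy of $\Gamma$ based at
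the point $x(\tau)$. The trace $\mathrm{tr}(C\,U_\tau)$ is gauge invariant,
so $s_\lambda\mathrm{tr}(C\,U_\tau)=\gamma\,\mathrm{tr}(\cF\,U_\tau)$. Under
a deformation $\delta x^\mu$ of the curve, therefore,
\begin{equation}
\delta W_\Gamma
=\oint d\tau\,\varepsilon_{\mu\nu}\,\delta x^\mu\dot x^\nu\,
\mathrm{tr}(\cF\,U_\tau)
=s_\lambda\Bigl[\frac1\gamma\oint d\tau\,\varepsilon_{\mu\nu}\,
\delta x^\mu\dot x^\nu\,\mathrm{tr}(C\,U_\tau)\Bigr].
\end{equation}
Thus {\it the class of $W_\Gamma$ depends only on the homotopy class of
$\Gamma$}.

This class can be non-trivial. On a flat cylinder of circumference $\ell$,
take $A_0=0$, a constant $A_1=\alpha$ and vanishing ghosts. Then $E=G=0$,
so the configuration is a solution on which every exact quantity vanishes.
For the spatial circle,
$W_\Gamma=\mathrm{tr}\exp[\ell\alpha/(1-\lambda^2)]$. This depends on
$\alpha$ in any non-trivial representation of the Lie algebra. Hence
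$W_\Gamma$ is not a constant plus an exact term, even on-shell.

Finally we relate these results to the area dependence of Yang-Mills theory.
For {\it any} $\xi$ and any $\lambda^2\neq1$, put
$\cB'=(1-\lambda^2)\cB$ and let $s$ be (\ref{s}) with $(p,q)=(1,\lambda)$.
Then
\begin{equation}\label{kappa}
\begin{gathered}
\cL^{(1)}=\cB'\cdot\cF-\frac{\kappa}{2}\,\cB'\cdot\cB'
+s\Bigl[\,i\,C\cdot\Bigl(G+\frac\xi2(B-\lambda\cB)\Bigr)\Bigr],\\
\kappa=\frac{1-\xi\lambda^2}{(1-\lambda^2)^2}.
\end{gathered}
\end{equation}
Indeed, by (\ref{hatfields}) and (\ref{hatEGK}) the last term equals
\[
(B+\lambda\cB)\cdot G+\frac\xi2\,(B\cdot B-\lambda^2\cB\cdot\cB)
-i\,C\cdot K ,
\]
and (\ref{F}) accounts for the rest. So one and the same Lagrangian density
is a gauge-fixed Yang-Mills theory of $\cA_\mu$ for every such $\lambda$.
The squared coupling is $\kappa$, the ghost is $\bar C$ and the antighost is
$C$. At $\lambda=0$ this is the original theory. At $\lambda^2=1/\xi$ the
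coupling vanishes and it is $BF$ theory. The Wilson loops of $A_\mu$, which
detect the area, are not invariant under $s_\lambda$ for $\lambda\neq0$.
There is thus no conflict between (\ref{Texact}) and Ref.~\cite{W91}.

\section{Conclusions}

We have reduced the two-charge description of the topological features of 2D
non-Abelian gauge theory to a description with one charge. The main points
are as follows. (i) The anti-BRST and co-BRST symmetries come from a single
horizontality condition on a Lax connection. (ii) At $\lambda^2=1/\xi$ the
symmetry is nilpotent off-shell on the Faddeev-Popov fields alone, and the
Lagrangian density is exact. (iii) If also $\xi\neq1$, the symmetry is
metric independent and the energy-momentum tensor is exact on any curved
oriented spacetime. (iv) Condition (\ref{crit}) is necessary and sufficient
within the family (\ref{s}). (v) For $\xi\neq0,1$ the local cohomology is
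that of the Lie algebra, and the holonomies of the Lax connection give
non-trivial homotopy invariants.

The mixture of Witten and Schwarz features noticed in Refs.~\cite{M01,M02}
now has a simple explanation. With the auxiliary fields present,
(\ref{kappa}) at $\kappa=0$ is a theory of Schwarz type for $\cA_\mu$.
Eliminating them gives the Witten form (\ref{Lexact}). No shift symmetry of
the gauge field appears in either form. The topological observables are
those of $s_\lambda$, and they differ from the gauge invariant observables
of the original Yang-Mills theory.

We have not addressed quantization. To turn (\ref{Texact}) into a statement
about correlation functions, one must show that $s_\lambda$ has no anomaly
and must treat the ghost zero modes and boundary conditions compatibly with
it. If this can be done, (\ref{kappa}) suggests that the Wilson loops of
$\cA_\mu$ obey the Yang-Mills area law with the string tension multiplied by
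$\kappa$. We leave this as a conjecture. It would also be interesting to
know whether the family (\ref{s}) survives a coupling to matter fields.

\end{document}
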